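# Statistics of the local delay time of finite-bandwidth pulses in random media

Claude

*Autonomous unpublished manuscript*

**Abstract.** The distribution of the local delay time in random media is known in the monochromatic limit, where it has an inverse-cubic tail and infinite variance. We determine its large fluctuations for pulses of nonzero bandwidth $\Delta$. For narrow pulse spectra the power law ends at a delay $1/(2\Delta)$ and is followed by a sequence of steps with probabilities of order $\Delta^{k(k+1)}$. The shape of every step is found in closed form. It depends only on the incident pulse and does not require Gaussian field statistics. For diffuse waves the variance of the delay grows logarithmically as $\Delta\to0$, with a constant term independent of the pulse shape. For a Gaussian pulse of any fixed width, the probabilities of a large delay $x$ and of a large advance $x$ fall as $\exp(-ax^{5/2})$ and $\exp(-bx^{5})$, and both coefficients are obtained exactly.

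---

The speckle pattern behind a multiply scattering sample changes with frequency. A pulse detected at one point of the pattern is therefore reshaped, and its delay differs from one sample configuration to the next. Sebbah, Legrand and Genack [1] characterized this delay by the barycenter of the transmitted intensity $|F(t)|^2$. For a transform-limited incident pulse centered at $t=0$, they showed that

$$
\tau\equiv\frac{\int t\,|F(t)|^2dt}{\int|F(t)|^2dt}=\frac1\epsilon\int\rho(u)\,I\phi'\,du,\qquad \epsilon=\int\rho(u)\,I\,du. \tag{1}
$$

Here $E(\nu)=\sqrt I\,e^{i\phi}$ is the field spectrum at detuning $\nu$ from the carrier, evaluated at $\nu=\Delta u$, and $\epsilon$ is the energy transmission coefficient. The power spectrum $\rho$ of the pulse is scaled to be a probability density with zero mean and unit variance, so that $\Delta$ is the rms bandwidth. Their measurements showed that the fluctuations of $\tau$ grow as $\Delta$ is reduced, that $\tau$ can be negative, and that extreme values accompany nulls of the field.

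Later theory concentrated on the limit $\Delta\to0$, in which $\tau=\phi'$. For diffuse waves the density of $\phi'$ is [2,3]

$$
\frac V2\left[V+(\phi'-m)^2\right]^{-3/2}, \tag{2}
$$

where $m$ and $V$ are the mean and variance of the time of flight distribution $P(s)$. Corresponding distributions are known for localized waves [4,5] and chaotic cavities [6]. The inverse-cubic tail has been observed in a wide range of absorbing systems and termed superuniversal [7].

At finite bandwidth, the temporal profile of scattered wave packets has been studied [8], and the delay produced by a single zero of $E$ is known to saturate at about the pulse duration [9]. The largest pointer shift in a weak measurement on a finite-dimensional system is a related deterministic problem [10]. For Gaussian fields, $\tau$ is a ratio of quadratic forms, whose distribution can be computed numerically from general inversion formulas [11]. We know of no work that determines what replaces the tail of Eq. (2) when $\Delta>0$. In this paper we answer this question, first for narrow pulse spectra and then at arbitrary bandwidth.

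We assume that $\rho$ has finite moments of all orders. For a rectangular spectrum the time integral in Eq. (1) is not absolutely convergent, and the spectral form serves as the definition. By a *Gaussian field* we mean the standard model of diffuse waves [3],

$$
E(\nu)=\int_0^\infty h(s)\,e^{i\nu s}ds,\qquad h(s)=\sqrt{P(s)}\,\xi(s). \tag{3}
$$

Here $\xi$ is circular Gaussian white noise of unit strength, and $P$ is a probability density with finite moments of all orders.

Our first result applies more widely. Fix $k\ge1$ and let

$$
c_j=\frac{E^{(j)}(0)}{j!},\qquad M=\sup_\nu\frac{\sum_{j\le k+1}|E^{(j)}(\nu)|}{1+|\nu|}.
$$

We require two regularity conditions:

(i) All moments of $M$ are finite.

(ii) The vector $(c_0,\dots,c_k)$ has a continuous density $p$, bounded by a constant times $(1+|c_k|)^{-2k-3}$.

Gaussian fields satisfy both. In a passive medium with uniform absorption, $E$ is analytic and bounded in a strip around the real axis, so $M$ is bounded. The only assumption is then that a continuous density $p$ exists.

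Let $e_j(u)$ be the real orthonormal polynomials of the weight $\rho$, with leading coefficients $n_j^{-1/2}$. Define the Hermitian matrix

$$
T_{jl}=\frac1{2i}\int\rho\,(e_je_l'-e_j'e_l)\,du,\qquad j,l=0,1,\dots \tag{4}
$$

Let $T^{(k)}$ be its leading $k\times k$ block, $\chi_k(y)=\det(y-T^{(k)})$, and $y_k$ the largest zero of $\chi_k$. Eigenvalues of this type are the amplification limits of Ref. [10]. In Appendix A we prove that, for every $y>y_k$ and for either sign,

$$
\lim_{\Delta\to0}\frac{\mathrm{Prob}(\pm\tau>y/\Delta)}{\Delta^{k(k+1)}}
=A_k\,\frac{n_k^{\,k}}{n_0\cdots n_{k-1}}\;\frac{[-\chi_{k+1}(y)]_+^{\,k}}{\chi_k(y)^{k+1}}, \tag{5}
$$

where $[z]_+=\max(z,0)$ and

$$
A_k=\frac{\pi^k}{k!}\int|c_k|^{2k}\,p(0,\dots,0,c_k)\,d^2c_k. \tag{6}
$$

By eigenvalue interlacing, the function of $y$ in Eq. (5) is positive precisely for $y_k<y<y_{k+1}$. The tail of the distribution is thus a staircase. On the $k$th step the first $k$ Taylor coefficients of $E$ must all be small. The exponent $k(k+1)$ is the one familiar for finding $k$ zeros of a random analytic function in a small disk [12]. The medium enters only through $A_k$, so the ratio of two probabilities on the same step contains no adjustable parameter.

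For every pulse shape, $\chi_1=y$ and $\chi_2=y^2-1/4$. With $x=y/\Delta$, the first step is

$$
\mathrm{Prob}(\pm\tau>x)\simeq A_1\left(\frac1{4x^2}-\Delta^2\right),\qquad 0<\Delta x<\tfrac12. \tag{7}
$$

The inverse-cubic density therefore keeps its form up to $x=1/(2\Delta)$ and ends there. Beyond this point the probability drops from order $\Delta^2$ to at most order $\Delta^6$.

The higher steps distinguish between pulse shapes. For an envelope $\exp(-t^2/2\sigma^2)$ we have $\Delta=1/(\sqrt2\sigma)$, $n_j=j!$ and $e_l'=\sqrt l\,e_{l-1}$. Hence $\chi_k(y)=2^{-k}\mathrm{He}_k(2y)$, where $\mathrm{He}_k$ is the monic Hermite polynomial. With $z=\sqrt2x/\sigma$ fixed between the largest zeros of $\mathrm{He}_k$ and $\mathrm{He}_{k+1}$,

$$
\mathrm{Prob}(\pm\tau>x)\simeq A_k\,\Delta^{k(k+1)}\,\frac{(k!)^k}{\prod_{j<k}j!}\,\frac{[-\mathrm{He}_{k+1}(z)]^k}{\mathrm{He}_k(z)^{k+1}}. \tag{8}
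$$

The first three steps end at $x\approx0.71\sigma$, $1.22\sigma$ and $1.65\sigma$.

For a rectangular spectrum the $e_j$ are Legendre polynomials. Above the diagonal, $T_{jl}=\sqrt{(2j+1)(2l+1)/3}\,/(2i)$ when $l-j$ is odd, and $T_{jl}=0$ otherwise. This gives $\chi_3=y^3-\frac32y$ and $\chi_4=y^4-5y^2+\frac{35}{12}$.

For a Gaussian field the amplitudes are also explicit:

$$
A_k=\frac{V_k^{\,k}}{V_0\cdots V_{k-1}}. \tag{9}
$$

Here $(j!)^2V_j$ is the squared norm of the monic orthogonal polynomial of degree $j$ for the weight $P$. In particular $A_1=V$, in agreement with Eq. (2). For $P=\gamma e^{-\gamma s}$ one finds $A_k=\gamma^{-k(k+1)}$.

The end of the power law makes the variance finite. For a Gaussian field we show in Appendix B that, as $\Delta\to0$,

$$
\mathrm{Var}\,\tau=V\left[\ln\frac1{\Delta\sqrt V}-1\right]+o(1). \tag{10}
$$

This gives the growth of fluctuations observed in Ref. [1] a quantitative form. Both terms are the same for all pulse shapes of equal rms bandwidth.

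We now keep the bandwidth fixed and let the delay become large. Consider a Gaussian pulse of any width $\sigma$ and a Gaussian field for which $P$ is bounded and

$$
\lim_{s\to\infty}s^{-1}\ln P(s)=-\gamma,\qquad 0<\gamma<\infty. \tag{11}
$$

For diffusion through a slab, $\gamma$ is the decay rate of the lowest diffusion mode, including absorption. We prove that, as $x\to\infty$,

$$
\ln\mathrm{Prob}(\tau>x)\sim-\frac{4\gamma^{3/2}}{15\pi\sigma}\,x^{5/2},\qquad
\ln\mathrm{Prob}(\tau<-x)\sim-\frac{\pi^4}{120\,\gamma\sigma^6}\,x^5. \tag{12}
$$

The symbol $\sim$ means that the ratio tends to one. All moments of $\tau$ are therefore finite. Arbitrarily negative delays occur at every bandwidth, but they are far rarer than positive delays of the same size. This asymmetry is absent from Eqs. (2) and (5).

Both laws arise because an extreme delay requires a dark output pulse. In Appendix C we show that

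$$
\ln\mathrm{Prob}(\epsilon\le e^{-\Lambda})\sim-\frac{4}{15\pi\gamma\sigma}\,\Lambda^{5/2}. \tag{13}
$$

To arrive at a late time $x$, the pulse must be about as weak as the light that normally arrives then. An advance is limited by causality, and large advances are known to require a large spectral contrast in transmission [13]. The sharp form of this constraint for the barycenter is derived in Appendix D. The two requirements are

$$
-\ln\epsilon\sim\gamma x\quad\text{given }\tau>x,\qquad
-\ln\epsilon\sim\frac{\pi^2x^2}{4\sigma^2}\quad\text{given }\tau<-x. \tag{14}
$$

In Appendix E we prove that these hold in conditional probability, and that inserting them in Eq. (13) gives Eq. (12).

In conclusion, we have extended the statistics of the local delay time from monochromatic waves to pulses. The inverse-cubic tail is the first member of a hierarchy whose shape is fixed by the incident spectrum. For diffuse waves we have also obtained the narrow-band variance and both extreme tails. Conditions (i) and (ii) have been verified in full only for Gaussian fields, and Eqs. (10) and (12) do not include mesoscopic corrections to Gaussian statistics. The rounding of the steps near $y_k$ and the extreme tails for rectangular spectra remain to be determined. Equations (7), (8) and (10) can be tested on measured field spectra, since $\Delta$ can be varied at will in Eq. (1).

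## APPENDIX A

In all the appendices, $C$ and $c$ denote positive constants which may change from line to line.

We begin by checking conditions (i) and (ii) for a Gaussian field. A nonnegative Hermitian form in the noise with finite mean can be written $Z=\sum\mu_n|\xi_n|^2$, with independent standard circular Gaussians $\xi_n$. Then $\langle e^{Z/2\langle Z\rangle}\rangle=\prod(1-\mu_n/2\langle Z\rangle)^{-1}\le2$, so

$$
\mathrm{Prob}(Z>r)\le2e^{-r/2\langle Z\rangle}. \tag{A1}
$$

The Sobolev inequality gives $M^2\le C\sum_{j\le k+2}\int|E^{(j)}|^2(1+\nu^2)^{-1}d\nu$. The right side is such a form, and (i) follows. The coefficients $c_j=\int(is)^jh(s)\,ds/j!$ form a nondegenerate Gaussian vector, which gives (ii). By Gram–Schmidt orthogonalization, the variance of $c_j$ given $c_0,\dots,c_{j-1}$ is $V_j$. Thus

$$
p(0,\dots,0,c_k)=\frac{e^{-|c_k|^2/V_k}}{\pi^{k+1}V_0\cdots V_k},
$$

and Eq. (6) reduces to Eq. (9).

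We turn to Eq. (5), using only (i) and (ii). Define

$$
Q[q]=\int\rho\,\big(\mathrm{Im}\,q^*q'-y|q|^2\big)\,du .
$$

By Eq. (1), $\Delta\tau>y$ if and only if $Q[E(\Delta\,\cdot)]>0$. Set $z_j=\Delta^{j-k}c_j$ for $j<k$. Taylor's formula gives

$$
\Delta^{-k}E(\Delta u)=q(u)+r(u),\qquad q(u)=c_ku^k+\sum_{j<k}z_ju^j,
$$

with $\int\rho\,(|r|^2+|r'|^2)\,du\le C\Delta^2M^2$ for $\Delta\le1$.

By (i), the event $M>\Delta^{-1/2}$ has probability smaller than any power of $\Delta$. Outside this event,

$$
|Q[q+r]-Q[q]|\le\eta\equiv C\Delta^{1/2}(1+|z|^2+|c_k|^2).
$$

Up to a negligible error, the required probability therefore lies between those of the events $Q[q]>\eta$ and $Q[q]>-\eta$.

Since $y>y_k$, the form $Q$ is negative definite on polynomials of degree less than $k$. Hence $Q[q]\le-c|z|^2+C|c_k|^2$. For small $\Delta$, both events then imply $|z|\le C(1+|c_k|)$.

The change of variables from $(c_0,\dots,c_{k-1})$ to $z$ has Jacobian $\prod_{j<k}\Delta^{2(k-j)}=\Delta^{k(k+1)}$. Condition (ii) permits dominated convergence, and the set $Q[q]=0$ has measure zero. Consequently

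$$
\lim_{\Delta\to0}\frac{\mathrm{Prob}(\Delta\tau>y)}{\Delta^{k(k+1)}}=\int p(0,\dots,0,c_k)\,\mathrm{Vol}\{z:Q[q]>0\}\,d^2c_k. \tag{A2}
$$

To find the volume, expand $q=\sum_{j\le k}a_je_j$. Then $a_k=\sqrt{n_k}\,c_k$, and the triangular map from $z$ to $\mathbf a=(a_0,\dots,a_{k-1})$ multiplies volumes by $n_0\cdots n_{k-1}$. Completing the square,

$$
Q[q]=-(\mathbf a-\mathbf a_*)^\dagger\,(y-T^{(k)})\,(\mathbf a-\mathbf a_*)-|a_k|^2\,\frac{\chi_{k+1}(y)}{\chi_k(y)},
$$

where $\mathbf a_*$ is proportional to $a_k$. The set $Q>0$ is thus an ellipsoid in $\mathbb C^k$, possibly empty, of volume

$$
\frac{\pi^k}{k!}\,\frac{|a_k|^{2k}}{\chi_k}\left[-\frac{\chi_{k+1}}{\chi_k}\right]_+^k .
$$

Substitution in Eq. (A2) gives Eq. (5) with the upper sign. Complex conjugation of $q$ reverses the sign of $\mathrm{Im}\,q^*q'$ and preserves the volume, which gives the lower sign.

## APPENDIX B

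Here we derive Eq. (10). Multiplying $E$ by $e^{-im\nu}$ only shifts $\tau$, so we may take $m=0$. Then $c_0$ and $c_1$ are independent, with variances $1$ and $V$. We compare $\tau$ with the delay of a linear spectrum, as used in Ref. [9]:

$$
\tau_0=\frac{\mathrm{Im}\,c_0^*c_1}{\epsilon_0},\qquad\epsilon_0=|c_0|^2+\Delta^2|c_1|^2 .
$$

Take $k=2$ in the definition of $M$. Because $\rho$ has zero mean and unit variance, Taylor's formula gives

$$
|\epsilon\tau-\epsilon_0\tau_0|\le C\Delta^2M^2,\qquad|\sqrt\epsilon-\sqrt{\epsilon_0}|\le C\Delta^2M .
$$

Also $|\tau_0|\sqrt{\epsilon_0}\le M$ and $|\tau_0|\le1/(2\Delta)$. Writing $\epsilon(\tau-\tau_0)=(\epsilon\tau-\epsilon_0\tau_0)+\tau_0(\epsilon_0-\epsilon)$, we obtain

$$
|\tau-\tau_0|\le C\Delta^2M^2/\epsilon . \tag{B1}
$$

Let $a_j=\int\rho\,e_j\,E(\Delta u)\,du$. The Gaussian vector $(a_0,a_1/\Delta,a_2/\Delta^2)$ converges in mean square to the nondegenerate vector $(c_0,c_1,\sqrt{n_2}\,c_2)$. Its density and marginal densities are therefore uniformly bounded for small $\Delta$. Since $\epsilon\ge|a_0|^2+|a_1|^2+|a_2|^2$,

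$$
\mathrm{Prob}(\epsilon<r)\le C\min(r^2\Delta^{-2},\,r^3\Delta^{-6}).
$$

Integration over $r$, split at $r=\Delta^4$, gives $\langle\epsilon^{-12/5}\rangle\le C\Delta^{-18/5}$. Equation (B1) and Hölder's inequality now yield

$$
\langle(\tau-\tau_0)^2\rangle\le C\Delta^4\langle M^{24}\rangle^{1/6}\langle\epsilon^{-12/5}\rangle^{5/6}\le C\Delta . \tag{B2}
$$

The ratio $c_1/c_0$ has a uniform phase, and $\theta=|c_1/c_0|^2/V$ has density $(1+\theta)^{-2}$. Thus $\langle\tau_0\rangle=0$ and, with $\delta=V\Delta^2$,

$$
\langle\tau_0^2\rangle=\frac V2\int_0^\infty\frac{\theta\,d\theta}{(1+\theta)^2(1+\delta\theta)^2}
=\frac V2\,\frac{(1+\delta)\ln(1/\delta)-2(1-\delta)}{(1-\delta)^3}.
$$

By Eq. (B2), $\mathrm{Var}\,\tau$ differs from this by $O(\sqrt{\Delta\ln(1/\Delta)})$, which proves Eq. (10).

## APPENDIX C

From now on we set $\sigma=1$. Then $F(t)=\int f_s(t)h(s)\,ds$ with $f_s(t)=\pi^{-1/4}e^{-(t-s)^2/2}$, and

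$$
\epsilon=\int|F|^2dt=\pi^{-1/2}\int e^{-\nu^2}I\,d\nu .
$$

Fix $0<\gamma_-<\gamma<\gamma_+$. By Eq. (11), $P(s)\le Ce^{-\gamma_-s}$ for all $s\ge0$, and $P(s)\ge e^{-\gamma_+s}$ for $s\ge s_1$, with some $s_1\ge0$.

The covariance operator of $F$ is $R=\int P(s)|f_s\rangle\langle f_s|\,ds$. With the concave function $\Phi(\lambda)=\ln(1+e^\Lambda\lambda)$, we have

$$
\langle\exp(-e^\Lambda\epsilon)\rangle=e^{-D},\qquad D=\mathrm{Tr}\,\Phi(R).
$$

We bound $D$ by the coherent-state method of Berezin and Lieb [14]. The functions

$$
\psi_{t\nu}(s)=(\pi w^2)^{-1/4}e^{-(s-t)^2/2w^2+i\nu s},\qquad w>1,
$$

resolve the identity with the measure $d\mu=dt\,d\nu/2\pi$. Both bounds reduce to the integral

$$
\int_{t>0}[\Lambda-gt-a\nu^2]_+\,d\mu=\frac{4\Lambda^{5/2}}{15\pi g\sqrt a}. \tag{C1}
$$

For the upper bound, Jensen's inequality gives $D\le\int\Phi(\langle\psi_{t\nu}|R|\psi_{t\nu}\rangle)\,d\mu$. With $a=w^2/(1+w^2)$,

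$$
|\langle\psi_{t\nu}|f_s\rangle|^2=\frac{2w}{1+w^2}\exp\left[-\frac{(t-s)^2}{1+w^2}-a\nu^2\right].
$$

Hence $\langle\psi_{t\nu}|R|\psi_{t\nu}\rangle$ is at most $Ce^{-\gamma_-t-a\nu^2}$ for $t>0$, and at most $Ce^{-t^2/(1+w^2)-a\nu^2}$ for $t<0$. The region $t<0$ contributes $O(\Lambda^2)$. By Eq. (C1),

$$
\limsup_{\Lambda\to\infty}D/\Lambda^{5/2}\le\frac4{15\pi\gamma_-\sqrt a}.
$$

For the lower bound, we use $R\ge\int_{s_1}^\infty e^{-\gamma_+s}|f_s\rangle\langle f_s|\,ds$. The latter operator has the same nonzero eigenvalues as the kernel

$$
K(s,s')=e^{-\gamma_+(s+s')/2-(s-s')^2/4}
$$

on $L^2(s_1,\infty)$. With $b=w^2/(w^2-1)$, two Gaussian integrations show that

$$
K(s,s')=\int\beta\,\psi_{t\nu}(s)\psi_{t\nu}^*(s')\,d\mu,\qquad
\beta=\sqrt{4\pi b}\;e^{-\gamma_+^2w^2/4-\gamma_+t-b\nu^2}.
$$

If $\varphi$ is a normalized eigenfunction of $K$, its eigenvalue is the average of $\beta$ with respect to the probability measure $|\langle\psi_{t\nu}|\varphi\rangle|^2d\mu$. We apply Jensen's inequality and sum over a complete set of eigenfunctions to get

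$$
D\ge\int\Phi(\beta)\left(\int_{s_1}^\infty|\psi_{t\nu}(s)|^2ds\right)d\mu .
$$

The factor in parentheses tends to one as $t\to\infty$. Therefore $\liminf D/\Lambda^{5/2}\ge4/(15\pi\gamma_+\sqrt b)$. Letting $w\to\infty$ and $\gamma_\pm\to\gamma$ in the two bounds, we find

$$
D\sim\kappa\Lambda^{5/2},\qquad\kappa=\frac4{15\pi\gamma}.
$$

The passage from the Laplace transform to the probability is standard [15]. Markov's inequality gives $\mathrm{Prob}(\epsilon\le e^{-\Lambda})\le e^{1-D}$. Conversely,

$$
e^{-D}\le\mathrm{Prob}\big(\epsilon\le(D+1)e^{-\Lambda}\big)+e^{-D-1}.
$$

The factor $D+1$ shifts $\Lambda$ by only $O(\ln\Lambda)$, so Eq. (13) follows.

## APPENDIX D

We need two deterministic statements about the advance of a Gaussian pulse.

(a) Suppose that $E(\nu)/(1-i\nu)$ is *causal*, meaning that it is the Fourier transform of a square-integrable function vanishing for $t<0$. Put $Z=\int|E|^2(1+\nu^2)^{-1}d\nu$, so that $Z\ge\epsilon$. Then

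$$
\tau\ge-\frac2\pi\sqrt{\ln(Z/\epsilon)}-C. \tag{D1}
$$

(b) For each $\Omega\ge1$ there is a response $h_\Omega$, vanishing for $s<0$, with $\int|h_\Omega|^2ds\le1$, $\epsilon\ge ce^{-\Omega^2}$ and $\tau\le-2\Omega/\pi+C$.

The constants here are absolute.

First note the effect of damping. Replacing $h(s)$ by $h(s)e^{-\eta s}$, with $\eta>0$, changes $|F(t)|^2$ into $e^{-\eta^2-2\eta(t-\eta)}|F(t-\eta)|^2$. A decreasing weight lowers the barycenter, and Jensen's inequality bounds the energy. The damped response thus satisfies

$$
\tau_\eta\le\tau+\eta,\qquad\epsilon_\eta\ge e^{-\eta^2-2\eta\tau}\epsilon . \tag{D2}
$$

Next we use the minimum-phase construction. For a real, compactly supported Lipschitz function $v$, the function

$$
G[v](\nu)=\frac i\pi\int\frac{v(\nu')\,d\nu'}{\nu-\nu'}
$$

is bounded and analytic in the upper half-plane. On the real axis its real part is $v$ and its derivative is square integrable. Choose $v=\frac12[\Omega^2-\nu^2]_+$. The Hilbert transform of $v'$ gives

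$$
d(\nu)\equiv\mathrm{Im}\,G[v]'(\nu)=\frac{2\Omega}\pi-\frac\nu\pi\ln\left|\frac{\nu+\Omega}{\nu-\Omega}\right|\le\frac{2\Omega}\pi . \tag{D3}
$$

To prove (a), we may assume $\tau\le0$. Replace $E(\nu)$ by $E(\nu+i)$, which is damping with $\eta=1$. This multiplies the causal function in the hypothesis by $e^{-t}$, so Parseval's theorem gives, for the new spectrum,

$$
Y\equiv\int\frac{|E|^2+|E'|^2}{1+\nu^2}\,d\nu\le CZ .
$$

By Eq. (D2), it suffices to prove Eq. (D1) for the new spectrum with $Y$ in place of $Z$.

Fix a smooth, compactly supported real function $v_0$ equal to $\frac12\ln(1+u^2)$ on $[-1,1]$, and let $B(u)=e^{G[v_0](u)}/(1-iu)$. Then $|B|=1$ on $[-1,1]$, while $|B|^2\le C/(1+u^2)$ and $|B'/B|\le C$ on the real axis. For $\Omega\ge1$, define

$$
U(\nu)=E(\nu)\,e^{G[v](\nu)-\Omega^2/2}\,B(\nu/\Omega).
$$

This function is causal and has a square-integrable derivative. Its first temporal moment, $(2\pi)^{-1}\int\mathrm{Im}\,U^*U'\,d\nu$, is therefore nonnegative. With $W=e^{2v-\Omega^2}|B(\nu/\Omega)|^2$, Eq. (D3) gives

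$$
0\le\int W\left[\mathrm{Im}\,E^*E'+\left(\frac{2\Omega}\pi+C\right)|E|^2\right]d\nu .
$$

Now $W=e^{-\nu^2}$ for $|\nu|\le\Omega$, and elsewhere $|W-e^{-\nu^2}|\le C\Omega^2e^{-\Omega^2}/(1+\nu^2)$. Using Eq. (1), we obtain

$$
0\le\epsilon\left(\tau+\frac{2\Omega}\pi+C\right)+C\Omega^3e^{-\Omega^2}Y .
$$

For $\Omega=1+\sqrt{\ln(Y/\epsilon)}$ the last term is at most $C\epsilon$. This proves (a).

For (b), take $E=e^{-G[v]}/(1-i\nu)$. It is causal, and $\int|h_\Omega|^2ds\le\frac12$. The output spectrum obeys $e^{-\nu^2}I\le e^{-\Omega^2}/(1+\nu^2)$, with equality for $|\nu|\le\Omega$. Hence $\epsilon\ge ce^{-\Omega^2}$. The phase derivative is $\phi'=(1+\nu^2)^{-1}-d(\nu)$. Since

$$
\int\frac{\nu}{1+\nu^2}\ln\left|\frac{\nu+\Omega}{\nu-\Omega}\right|d\nu\le\int\frac1\nu\ln\left|\frac{\nu+\Omega}{\nu-\Omega}\right|d\nu=\pi^2,
$$

Eqs. (1) and (D3) give $\tau\le-2\Omega/\pi+C$.

## APPENDIX E

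We now establish Eqs. (12) and (14). Write $\Lambda_+=\gamma x$ and $\Lambda_-=\pi^2x^2/4$. Equation (12) is the statement that $\ln\mathrm{Prob}(\pm\tau>x)\sim-\kappa\Lambda_\pm^{5/2}$.

*Upper bounds.* The form $Z_+=\int e^{\gamma_-t}|F|^2dt$ has finite mean, and Jensen's inequality gives $\epsilon\,e^{\gamma_-\tau}\le Z_+$. By Eq. (A1),

$$
\mathrm{Prob}\big(\tau>x,\ \epsilon>x^3e^{-\gamma_-x}\big)\le2e^{-cx^3}. \tag{E1}
$$

The field (3) almost surely satisfies the hypothesis of Eq. (D1), with $\langle Z\rangle=\pi$. In the same way, for large $x$,

$$
\mathrm{Prob}\big(\tau<-x,\ \epsilon>x^6e^{-\pi^2(x-C)^2/4}\big)\le2e^{-cx^6}. \tag{E2}
$$

The right sides are negligible on the respective scales of Eq. (12). Applying Eq. (13) and letting $\gamma_-\to\gamma$ gives both upper bounds.

*Lower bounds.* For each sign we first construct a deterministic $\xi_0$ with $\|\xi_0\|\le1$. Its output $F_0$ will have barycenter $\tau_0$ satisfying $\pm\tau_0\ge x+1$, and energy $\epsilon_0\ge e^{-\Lambda}$.

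For the delay, take $\sqrt P\xi_0=e^{-\gamma_+(x+2)/2}$ on $[x+1,x+2]$ and zero elsewhere. Then $\tau_0=x+3/2$, and we may take $\Lambda=\gamma_+x+O(1)$.

For the advance, take $\sqrt{P(s)}\,\xi_0(s)=e^{-\gamma_+s/2}h_\Omega(s-s_1)$. By statement (b) and Eq. (D2), $\tau_0\le-2\Omega/\pi+C$ and $\epsilon_0\ge ce^{-\Omega^2}$ for large $\Omega$. A choice $\Omega=\pi x/2+O(1)$ gives $\tau_0\le-x-1$ and $\Lambda=\Lambda_-+O(x)$. In both cases $x\le C\Lambda$.

The form $Z_*=\int e^{\gamma|t|/2}|F|^2dt$ has finite mean. For $\delta>0$, let $S$ be the set of noise realizations with $\epsilon\le e^{-(1+\delta)\Lambda}$ and $Z_*\le\Lambda^3$. By Eqs. (13) and (A1),

$$
\ln\mathrm{Prob}(S)\sim-\kappa(1+\delta)^{5/2}\Lambda^{5/2}.
$$

The set $S$ is symmetric under $\xi\to-\xi$. For any such set, the Cameron–Martin formula gives [16]

$$
\mathrm{Prob}(\xi-\xi_0\in S)\ge e^{-\|\xi_0\|^2}\,\mathrm{Prob}(S). \tag{E3}
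$$

It remains to show that $\xi-\xi_0\in S$ implies $\pm\tau>x$. Write $F=F_0+F_1$, where $F_1$ is the output of $\xi-\xi_0$. Jensen's inequality gives, for any output,

$$
\|F\|_*^2\equiv\int(|t|+x)|F|^2dt\le\epsilon\left[x+\frac2\gamma\ln\frac{Z_*}\epsilon\right].
$$

For $F_0$ we have $Z_*\le\langle Z_*\rangle$, because $\|\xi_0\|\le1$ and the norm of a positive operator does not exceed its trace. Therefore $\|F_0\|_*^2\le C\Lambda\epsilon_0$. The definition of $S$ gives $\|F_1\|_*^2\le C\Lambda e^{-\delta\Lambda}\epsilon_0$. It follows that

$$
\int(\pm t-x)|F|^2dt\ge\epsilon_0-2\|F_0\|_*\|F_1\|_*-\|F_1\|_*^2\ge\epsilon_0\big(1-C\Lambda e^{-\delta\Lambda/2}\big),
$$

which is positive for large $x$. Letting $\delta\to0$ and $\gamma_+\to\gamma$ in Eq. (E3) gives both lower bounds and completes the proof of Eq. (12).

Finally, condition on $\pm\tau>x$ and fix $\delta>0$. By Eqs. (E1), (E2) and (12), the conditional probability that $\epsilon>e^{-(1-\delta)\Lambda_\pm}$ tends to zero. By Eqs. (13) and (12), so does the conditional probability that $\epsilon<e^{-(1+\delta)\Lambda_\pm}$. This is Eq. (14).
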